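\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\ddc}{dd^c}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Unique ergodicity by the heat flow]{A short proof of unique ergodicity
for foliations on compact K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh, Nguy\^en and Sibony proved that a holomorphic foliation with hyperbolic
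singularities on a compact K\"ahler surface directs exactly one positive
$\ddc$-closed current of mass one, provided that it directs no positive closed
current. We give a short proof. The self-intersection of a $\ddc$-closed current
increases along the Hodge heat flow. For a directed current without mass on leaves
it starts from zero, by the triangle inequality in $\P^1$ and the vanishing of the
Lelong numbers, which we also prove. The argument covers bi-Lipschitz laminations
and gives the description of all directed positive $\ddc$-closed currents.
\end{abstract}

\maketitle
\tableofcontents

\noindent{\bf MSC 2020:} 37F75, 32U40, 58J35.

\noindent{\bf Keywords:} singular holomorphic foliation, harmonic current,
hyperbolic singularity, heat kernel, Lelong number.

\section{Introduction}\label{S:intro}

Throughout, $(X,\omega)$ is a compact connected K\"ahler surface and $\Fc$ is one of
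the following two objects.

The first is a holomorphic foliation by Riemann surfaces on $Y:=X$, with finite
singular set $E$, all of whose singularities are {\it hyperbolic}. This means that
the eigenvalues of a defining vector field have a non-real ratio. By Poincar\'e's
linearization theorem, in suitable coordinates centered at a point of $E$ the
foliation is generated by
\begin{equation}\label{e:v}
v=\eta x_1\frac{\partial}{\partial x_1}+x_2\frac{\partial}{\partial x_2},
\qquad \eta\in\C\setminus\R .
\end{equation}
The second is a bi-Lipschitz lamination by Riemann surfaces of a non-empty compact
set $Y\subset X$. In this case $E:=\varnothing$.

In both cases $Y\setminus E$ is covered by {\it flow boxes}. These are open sets
$U\Subset X\setminus E$ with holomorphic coordinates in which $Y\cap U$ is a union
of {\it plaques} $V_\alpha=\{x_2=f_\alpha(x_1),\ x_1\in\D\}$. The parameter $\alpha$
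runs through a bounded locally compact set $\Sigma\subset\C$, the $f_\alpha$ are
holomorphic and uniformly bounded on $2\D$, and for some constant $\kappa\geq1$
\begin{equation}\label{e:Lip}
\kappa^{-1}|\alpha-\beta|\leq|f_\alpha-f_\beta|\leq\kappa|\alpha-\beta|
\quad\text{on } 2\D .
\end{equation}
For a foliation one can take $f_\alpha\equiv\alpha$.

A positive $(1,1)$-current $T$ is {\it directed} by $\Fc$ if it is supported by $Y$
and $T\wedge\Omega=0$ for the local $(1,0)$-forms $\Omega$ defining $\Fc$. In a flow
box, $\Omega=dx_2-f_\alpha'(x_1)dx_1$ along $V_\alpha$. The {\it mass} of $T$ is
$\int T\wedge\omega$. For brevity, a directed positive $\ddc$-closed current will be
called {\it harmonic}. It is {\it diffuse} if it gives zero mass to every leaf.
Non-zero harmonic currents always exist \cite{BS}, and they play for $\Fc$ the role
that invariant measures play for a map.

They can be obtained by averaging along leaves \cite{FS05}. If $\phi^x:\D\to L_x$ is
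a universal covering of the leaf through $x$ with $\phi^x(0)=x$, put for $0<r<1$
$$T^x(r):=\int_\D\log^+\frac r{|\zeta|}\,(\phi^x)^*\omega,\qquad
\tau^x_r:=\frac1{T^x(r)}(\phi^x)_*\Big[\log^+\frac r{|\zeta|}\Big].$$
Our purpose is to give a short proof of the following theorem of Dinh, Nguy\^en and
Sibony \cite[Th.\,1.1]{DNS}.

\begin{theorem}\label{T:main}
Suppose that $\Fc$ directs no non-zero positive closed current. Then there is
exactly one harmonic current $T$ of mass $1$. Every leaf is covered by $\D$, and
$\tau^x_r\to T$ as $r\to1$ for every $x\in Y\setminus E$. The cohomology class
$\{T\}$ is nef and big.
\end{theorem}

Their second theorem, which makes no assumption on closed currents, comes out of the
same proof.

\begin{theorem}\label{T:cone}
Exactly one of the following statements is true.
\begin{itemize}
\item[(a)] There are invariant compact curves, and every harmonic current is a
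combination of them with non-negative coefficients.
\item[(b)] There is a closed diffuse harmonic current $T$ of mass $1$. All harmonic
currents are closed. Those without mass on invariant compact curves are diffuse, and
their classes are multiples of $\{T\}$. The class $\{T\}$ is nef and $\{T\}^2=0$.
\item[(c)] There is exactly one diffuse harmonic current $T$ of mass $1$, and it is
not closed. Every harmonic current is a combination, with non-negative coefficients,
of $T$ and of invariant compact curves. The class $\{T\}$ is nef and big.
\end{itemize}
\end{theorem}

Forn{\ae}ss and Sibony \cite{FS05} introduced a self-intersection number for positive
$\ddc$-closed currents. They showed, using the Hodge--Riemann relations, that its
vanishing on directed currents leads to uniqueness. We keep this strategy. The
difficulty is to prove the vanishing. On $\P^2$ it was done in \cite{FS05,FS10} by
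moving the current with automorphisms and counting intersection points of plaques,
and P\'erez-Garrand\'es \cite{PG} treated homogeneous surfaces. For a general
surface, \cite{DNS} builds a theory of tangent currents to $T\otimes T$ along the
diagonal of $X\times X$. This needs mass estimates on the blow-up of the diagonal
and regularity results for the potentials of $T$. It is followed by a case-by-case
study of the intersections of a leaf with the translates of another leaf near a
singular point. For closed currents and no singularities, the vanishing goes back to
Hurder--Mitsumatsu \cite{HM} and Kaufmann \cite{Ka}. A probabilistic approach to
unique ergodicity for non-singular foliations is due to Deroin--Kleptsyn \cite{DK}.

The present proof uses no tangent currents, no potentials and no counting of
intersection points. It rests on two observations.

First, we smooth $T$ by the heat semigroup $P_t$ of the Hodge Laplacian of $X$. The
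number $\langle T,P_tT\rangle$ increases with $t$ and tends to $\{T\}^2$. The leading
term of the heat kernel bounds it, for small $t$, by a double integral of the
squared angle between the leaves at two nearby points.

Second, for a linear vector field, the angle between the leaves at $x$ and $y$ is at
most a constant times
$$\frac{|x-y|}{|x|}\,\big(\theta_x(y)+\theta_0(y)\big),$$
where $\theta_a(y)$ is the angle at $y$ between the leaf and the line joining $y$ to
$a$. This is the triangle inequality in $\P^1$. The angles $\theta_a$ are exactly the
quantities controlled by the Lelong--Jensen formula. So the double integral is
negligible as soon as the Lelong numbers of $T$ vanish.

The vanishing of the Lelong number at a hyperbolic singularity is a theorem of
Nguy\^en \cite{Ng}. We include a short proof. Like \cite{FS10,Ng} it uses the Poisson
formula in a sector, but it needs only one harmonic function. The idea of averaging
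over the logarithm of the scale is taken from \cite{DNS}. Apart from standard Hodge
theory and complex analysis, we quote only the short-time expansion of the heat
kernel and, for the words ``nef and big'', the criteria of Demailly--P\u aun. These
last properties have recently been obtained for more general currents in \cite{DNN}.

In Section~\ref{S:strategy} we state an energy identity and deduce both theorems from
it. Section~\ref{S:heat} contains the two lemmas on the heat flow, and
Section~\ref{S:vanishing} proves the identity. The Appendix proves the known facts on
directed currents that we need.

\smallskip
\noindent{\bf Main notation.}
We write $\ddc=\frac i\pi\partial\overline\partial$. The unit disc of $\C$ is $\D$ and
the unit ball of $\C^2$ is $\B$. The distance on $X$ is $\varrho$, its balls are
$B(a,r)$, and $D$ is a fixed Riemannian distance on the bundle $\P(TX)$ of complex
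tangent lines. The line tangent to $\Fc$ at $x\in Y\setminus E$ is $\xi(x)$. By
\eqref{e:Lip} and Cauchy's estimates, $\xi$ is locally Lipschitz on $Y\setminus E$.

For a real $(1,1)$-form $\psi$ and $\xi\in\P(TX)$, let $\psi(\xi)$ be the ratio of the
restrictions of $\psi$ and $\omega$ to $\xi$. A current $R$ has {\it rank one} if
$\langle R,\psi\rangle=\int\psi(\xi_R(x))\,d\sigma_R(x)$ for a Borel line field $\xi_R$
and a finite real measure $\sigma_R$, necessarily equal to $R\wedge\omega$. Compact
curves have rank one. Harmonic currents have no mass on $E$
(Lemma~\ref{L:Jensen}), so they and their differences have rank one, with
$\xi_R=\xi$.

The class $\{R\}\in H^{1,1}(X,\R)$ of a real $\ddc$-closed $(1,1)$-current is defined
by $\{R\}\cdot\{\psi\}=\langle R,\psi\rangle$ for closed smooth $(1,1)$-forms $\psi$.
This makes sense by the $\ddc$-lemma. Constants in $\lesssim$, $\asymp$, $O(\cdot)$
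may depend on the geometric data and on the currents, but not on variable points or on
the parameters $t,r,k,\delta,\epsilon$.

\section{The energy identity and the proofs of the main theorems}\label{S:strategy}

\subsection{The energy identity}

Let $\Delta=dd^*+d^*d$ be the Hodge Laplacian of $(X,\omega)$, let $P_t=e^{-t\Delta}$,
and let $\|\cdot\|$ be the $L^2$ norm. For $t>0$ the operator $P_t$ sends currents to
smooth forms. Since $\omega$ is K\"ahler, it preserves bidegrees and commutes with
$d$, $d^c$ and the Hodge star. The following result is proved in
Section~\ref{S:vanishing}.

\begin{theorem}\label{T:energy}
Let $T,T'$ be diffuse harmonic currents, possibly zero, and let $R:=T-T'$. Then
\begin{equation}\label{e:energy}
\{R\}^2=4\int_0^\infty\|dP_tR\|^2\,dt .
\end{equation}
Moreover, $\{T\}\cdot\{Z\}\geq0$ for every compact curve $Z\subset X$.
\end{theorem}

Since $P_tR\to R$ as $t\to0$, the right side of \eqref{e:energy} vanishes if and only
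if $R$ is closed. We also need three known facts, proved in the Appendix.

\begin{proposition}\label{P:basic}
\begin{enumerate}
\item Every harmonic current is the sum of a diffuse harmonic current and of an at
most countable combination, with positive coefficients, of invariant compact curves.
\item If $L_x$ is covered by $\D$, every cluster value of $\tau^x_r$ as $r\to1$ is a
harmonic current of mass $1$. If some leaf is not covered by $\D$, there is a closed
harmonic current of mass $1$.
\item If $T_1,T_2$ are harmonic and $T_1-T_2$ is closed, then the directed positive
current $|T_1-T_2|$ with trace measure $|\sigma_{T_1}-\sigma_{T_2}|$ is closed.
\end{enumerate}
\end{proposition}

\subsection{Proofs of the main theorems}

\begin{corollary}\label{C:two}
Let $T_1,T_2$ be diffuse harmonic currents of mass $1$.
\begin{enumerate}
\item The class $\{T_1\}$ is nef. It has square zero if $T_1$ is closed, and it is big
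otherwise.
\item The current $T_1-T_2$ is closed and $\{T_1\}=\{T_2\}$.
\item If $T_1\neq T_2$, there is a closed diffuse harmonic current of mass $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Demailly--P\u aun \cite[Cor.\,0.3, Th.\,0.5]{DP}, a class $c\in H^{1,1}(X,\R)$
is nef if $c\cdot\{\omega\}\geq0$, $c^2\geq0$ and $c\cdot\{Z\}\geq0$ for all compact
curves $Z$, and a nef class with $c^2>0$ is big. Apply Theorem~\ref{T:energy} with
$T=T_1$ and $T'=0$.

(2) For $R=T_1-T_2$ we have $\{R\}\cdot\{\omega\}=0$. By the Hodge index theorem,
$\{R\}^2\leq0$, with equality only if $\{R\}=0$. So both sides of \eqref{e:energy}
vanish.

(3) The current $|T_1-T_2|$ is non-zero and bounded by $T_1+T_2$. It is closed by (2)
and Proposition~\ref{P:basic}(3). Divide it by its mass.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:main}]
There is no invariant compact curve, so all harmonic currents are diffuse by
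Proposition~\ref{P:basic}(1). By Corollary~\ref{C:two}(3), at most one of them has mass
$1$. By Proposition~\ref{P:basic}(2), all leaves are covered by $\D$, such a current $T$
exists, and it is the only cluster value of $\tau_r^x$. Positive currents of mass $1$
form a compact set, so $\tau^x_r\to T$. As $T$ is not closed, $\{T\}$ is nef and big by
Corollary~\ref{C:two}(1).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:cone}]
The three statements exclude one another. If zero is the only diffuse harmonic
current, Proposition~\ref{P:basic}(1)(2) gives (a). If some diffuse harmonic current of
mass $1$ is closed, then by Corollary~\ref{C:two}(2) all of them are closed and have the
same class. In the remaining case there is exactly one, by Corollary~\ref{C:two}(3), and
it is not closed. In these two cases, Proposition~\ref{P:basic}(1) and
Corollary~\ref{C:two}(1) give (b) and (c) respectively.
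\end{proof}

\section{Heat flow and intersection of currents}\label{S:heat}

The foliation plays no role in this section.

\subsection{Monotonicity}

\begin{lemma}\label{L:monotone}
For every real $\ddc$-closed $(1,1)$-current $R$ and every $t>0$,
$$\{R\}^2=\langle R,P_tR\rangle+4\int_{t/2}^\infty\|dP_sR\|^2\,ds .$$
\end{lemma}

\begin{proof}
Let $\alpha$ be a smooth real $\ddc$-closed $(1,1)$-form, and let $(\cdot,\cdot)$ be the
$L^2$ product. In real dimension $4$ we have $d^*=-{*}d{*}$, and ${*}{*}=1$ on $2$-forms.
Hence
$$\int\alpha\wedge\Delta\alpha=(\Delta\alpha,*\alpha)
=(d\alpha,d{*}\alpha)+(d^*\alpha,d^*{*}\alpha)=2(d\alpha,d{*}\alpha).$$
On a K\"ahler surface $*\alpha=f\omega-\alpha$, where $f$ is the trace of $\alpha$, and
$*(df\wedge\omega)$ is a constant multiple of $d^cf$. So $(d\alpha,df\wedge\omega)$ is a
multiple of $\int\alpha\wedge\ddc f=0$. It follows that
$\int\alpha\wedge\Delta\alpha=-2\|d\alpha\|^2$.

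Apply this to $\alpha=P_sR$. We get
$$\frac d{ds}\int P_sR\wedge P_sR=-2\int P_sR\wedge\Delta P_sR=4\|dP_sR\|^2 .$$
At $s=t/2$ the integral on the left equals $\langle R,P_tR\rangle$, because $P_s$ is
self-adjoint and commutes with $*$. As $s\to\infty$, the form $P_sR$ converges smoothly
to the Hodge-harmonic projection of $R$, which represents $\{R\}$. Integrating from
$t/2$ to $\infty$ gives the lemma.
\end{proof}

\subsection{The kernel estimate}

We use the classical expansion of the kernel $K_t(x,y)$ of $P_t$ on forms, see
\cite[Th.\,2.26 and 2.30]{BGV}. Uniformly for $x,y\in X$ and $0<t\leq1$,
\begin{equation}\label{e:kernel}
K_t(x,y)=t^{-2}e^{-\varrho(x,y)^2/4t}\big(a(x,y)\Pi_{xy}+O(t)\big)+O(t).
\end{equation}
Here $a\geq0$ is a smooth function supported near the diagonal, and $\Pi_{xy}$ is the
Levi-Civita parallel transport along the shortest geodesic from $y$ to $x$.

For $0<\delta\leq1/2$, define
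$$Q_\delta(R,R'):=\int_{\delta^2}^1\langle R,P_tR'\rangle\,\frac{dt}t .$$

\begin{lemma}\label{L:kernel}
There are continuous functions $k_\delta$ on $\P(TX)\times\P(TX)$ such that
$$Q_\delta(R,R')=\iint k_\delta\big(\xi_R(x),\xi_{R'}(y)\big)\,
d\sigma_R(x)\,d\sigma_{R'}(y)$$
for all currents $R,R'$ of rank one. For lines $\xi$ at $x$ and $\xi'$ at $y$, and
$\varrho=\varrho(x,y)$, they satisfy
$$-\frac C{(\varrho+\delta)^2}\leq k_\delta(\xi,\xi')\leq
\frac C{(\varrho+\delta)^2}+\frac{C\,D(\xi,\xi')^2}{(\varrho+\delta)^4},$$
where $C$ is a constant.
\end{lemma}

\begin{proof}
For a line $\xi'$ at $y$, let $\beta_{\xi'}$ be the $(1,1)$-covector at $y$ such that
$\beta_{\xi'}\wedge\psi=\psi(\xi')\,\omega^2/2$ for all $\psi$. It is semi-positive and
vanishes on $\xi'$. We have
$P_tR'(x)=\int K_t(x,y)\beta_{\xi_{R'}(y)}\,d\sigma_{R'}(y)$. So the formula holds with
$$k_\delta(\xi,\xi'):=\int_{\delta^2}^1\big(K_t(x,y)\beta_{\xi'}\big)(\xi)\,\frac{dt}t .$$
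Parallel transport is complex linear, since the metric is K\"ahler. Therefore the smooth
function $b(\xi,\xi'):=a(x,y)(\Pi_{xy}\beta_{\xi'})(\xi)$ is non-negative. It vanishes
when $\xi=\xi'$, hence so does its differential, and $0\leq b\lesssim D^2$. Now insert
\eqref{e:kernel} and use
$$\int_{\delta^2}^1t^{-n}e^{-\varrho^2/4t}\,\frac{dt}t
\lesssim\min(\delta^{-2n},\varrho^{-2n})\lesssim(\varrho+\delta)^{-2n},\qquad n=1,2 .$$
The last term of \eqref{e:kernel} contributes $O(1)$, which is
$O((\varrho+\delta)^{-2})$.
\end{proof}

\section{Vanishing of the self-intersection in the foliation setting}
\label{S:vanishing}

\subsection{Two properties of the trace measure}

For non-zero $u,w\in\C^2$ put
$$[u,w]:=\frac{|u\wedge w|}{|u|\,|w|}\cdot$$
This is the chordal distance between the corresponding points of $\P^1$. In a chart,
define
$$\theta_a(y):=[\xi(y),y-a]\qquad\text{for } y\in Y\setminus E,\ y\neq a .$$
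The next lemma is the part of the Lelong--Jensen formula \cite{Sk} that we need.

\begin{lemma}\label{L:Jensen}
Let $T$ be a harmonic current and $\sigma:=T\wedge\omega$. Then
$\sigma(B(a,r))\lesssim r^2$ for $a\in X$ and $r>0$. In any chart containing
$3\overline\B$,
\begin{equation}\label{e:Jensen}
\int_\B\frac{\theta_a(y)^2}{|y-a|^2}\,d\sigma(y)\lesssim1\qquad\text{for } a\in\B .
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\B$ and $0<r\leq1$ let $u(y):=\log(|y-a|^2+r^2)$. Its Levi form on a unit vector
$e$ equals
$$\frac{r^2+|(y-a)\wedge e|^2}{(|y-a|^2+r^2)^2}\cdot$$
Fix a smooth $\chi\geq0$ with compact support in $3\B$ and equal to $1$ on $2\B$. The form
$\ddc(\chi u)-\chi\ddc u$ is bounded uniformly in $a$ and $r$, and
$\langle T,\ddc(\chi u)\rangle=0$. Hence $\langle T,\chi\ddc u\rangle\lesssim1$. The
first term of the numerator gives $\sigma(\{|y-a|<r\})\lesssim r^2$, and the first
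assertion follows by compactness. In particular $\sigma$ has no atoms. The second term
gives \eqref{e:Jensen} when $r\to0$.
\end{proof}

The second property is that all Lelong numbers vanish. It is proved in
Subsection~\ref{SS:Lelong}.

\begin{proposition}\label{P:Lelong}
If $T$ is a diffuse harmonic current and $\sigma:=T\wedge\omega$, then
$\sigma(B(a,r))=o(r^2)$ as $r\to0$, for every $a\in X$.
\end{proposition}

\subsection{Proof of the energy identity}

Let $T,T',R$ be as in Theorem~\ref{T:energy}. Put $\sigma:=(T+T')\wedge\omega$ and
$$I_\delta(a):=\int\frac{d\sigma(y)}{(\varrho(a,y)+\delta)^2}
=\int_0^\infty\frac{2\,\sigma(B(a,r))}{(r+\delta)^3}\,dr .$$
By Lemma~\ref{L:Jensen}, $I_\delta(a)\lesssim|\log\delta|$ uniformly in $a$. By
Proposition~\ref{P:Lelong}, $I_\delta(a)=o(|\log\delta|)$ as $\delta\to0$ for each $a$.
Dominated convergence gives
\begin{equation}\label{e:small}
\int I_\delta\,d\nu=o(|\log\delta|)\quad
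\text{for every finite positive measure $\nu$ on $X$.}
\end{equation}
The following lemma is the heart of the proof.

\begin{lemma}\label{L:key}
As $\delta\to0$,
$$\iint\frac{D(\xi(x),\xi(y))^2}{(\varrho(x,y)+\delta)^4}\,d\sigma(x)\,d\sigma(y)
=o(|\log\delta|).$$
\end{lemma}

\begin{proof}
Around each $p\in E$ choose coordinates as in \eqref{e:v}, defined near $3\overline\B$,
and let $\B_p$ be their unit ball. If $x,y$ do not lie in the same $\B_p$, then
$D(\xi(x),\xi(y))\lesssim\varrho(x,y)$, because $D$ is bounded and $\xi$ is locally
Lipschitz on $Y\setminus E$. These pairs contribute $O(\int I_\delta\,d\sigma)$, which is
$o(|\log\delta|)$ by \eqref{e:small}. This settles the case of a lamination.

Now let $x\neq y$ be in $\B_p\setminus\{p\}$ and put $s:=|x-y|$. By symmetry we may assume
$|y|\leq|x|$, so that $s\leq2|x|$. We have
$D(\xi(x),\xi(y))\lesssim s+[v(x),v(y)]$, and the term $s$ is handled as above. Since $v$
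is an invertible linear map and $x\wedge y=(x-y)\wedge y$, the triangle inequality in
$\P^1$ gives
$$[v(x),v(y)]\lesssim[x,y]=\frac s{|x|}\,[y-x,y]
\leq\frac s{|x|}\big(\theta_x(y)+\theta_0(y)\big).$$
From $s/(s+\delta)\leq\min\big(1,2|x|/(|x|+\delta)\big)$ and $|y|\leq|x|$ we get
$$\frac{s^2}{|x|^2(s+\delta)^4}\leq
\min\Big(\frac4{s^2(|x|+\delta)^2},\ \frac1{|y|^2(s+\delta)^2}\Big).$$
Therefore
$$\frac{[v(x),v(y)]^2}{(s+\delta)^4}\lesssim
\frac1{(|x|+\delta)^2}\cdot\frac{\theta_x(y)^2}{|y-x|^2}
+\frac{\theta_0(y)^2}{|y|^2}\cdot\frac1{(|x-y|+\delta)^2}\cdot$$
Integrate the first term in $y$ and then in $x$. By \eqref{e:Jensen}, the result is
$O(I_\delta(p))$. Integrate the second term in $x$ and then in $y$. The result is
$O(\int I_\delta\,d\nu)$, where $\nu:=\theta_0(y)^2|y|^{-2}\sigma|_{\B_p}$ is a finite
measure, again by \eqref{e:Jensen}. Both are $o(|\log\delta|)$ by \eqref{e:small}.
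\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:energy}]
We have $|\sigma_R|\leq\sigma$. So Lemmas~\ref{L:kernel} and \ref{L:key} and
\eqref{e:small} give $Q_\delta(R,R)=o(|\log\delta|)$. By Lemma~\ref{L:monotone},
$\langle R,P_tR\rangle$ has a limit in $[-\infty,\infty)$ as $t\to0$. Its logarithmic
mean $Q_\delta(R,R)/(2|\log\delta|)$ has the same limit, which is therefore $0$. Letting
$t\to0$ in Lemma~\ref{L:monotone} gives \eqref{e:energy}.

If $Z$ is a compact curve, $P_t[Z]$ is a closed smooth form in the class $\{Z\}$. The
lower bound in Lemma~\ref{L:kernel} then gives
$$2|\log\delta|\;\{T\}\cdot\{Z\}=Q_\delta(T,[Z])\geq-C\int I_\delta\,d\sigma_{[Z]} .$$
By \eqref{e:small}, $\{T\}\cdot\{Z\}\geq0$.
\end{proof}

\subsection{Vanishing of the Lelong numbers}\label{SS:Lelong}

\begin{proof}[Proof of Proposition~\ref{P:Lelong}]
There is nothing to prove if $a\notin Y$. If $a$ lies on a plaque $V_{\alpha_0}$, write
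$T=\int h_\alpha[V_\alpha]\,d\mu(\alpha)$ with $h_\alpha\geq0$ harmonic, see
Lemma~\ref{L:box}. We can normalize $h_\alpha$ to be $1$ at $x_1=0$. Then $\mu$ is finite,
and it has no atoms because $T$ is diffuse. Harnack's inequality and \eqref{e:Lip} give,
for small $r$,
$$\sigma(B(a,r))\lesssim r^2\mu(\{|\alpha-\alpha_0|\leq Cr\})=o(r^2).$$

Now let $a\in E$. Take coordinates as in \eqref{e:v} on a bidisc containing
$\overline\D{}^2$, and put $|x|_\infty:=\max(|x_1|,|x_2|)$. Since $T$ is diffuse, it has
no mass on the axes.

\smallskip\noindent{\bf Step 1. Reduction to one harmonic function.}
Outside the axes consider the measure $m:=|v|_\omega^{-2}\sigma\asymp|x|^{-2}\sigma$. The
equation $\ddc T=0$ says that $\int v\overline vF\,dm=0$ for all test functions $F$. As
$\eta\notin\R$, the equations
$$\Re(\eta\zeta)=\log|x_1|,\qquad\Re\zeta=\log|x_2|$$
define a smooth proper map $x\mapsto\zeta(x)$ from $(\C^*)^2$ to $\C$. It turns the flow
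of $v$ into translations, so
$v\overline v(F\circ\zeta)=(\partial_\zeta\partial_{\overline\zeta}F)\circ\zeta$. By
Weyl's lemma, the image of $m$ under this map has a harmonic density $H\geq0$.

The unit bidisc corresponds to the sector $\S:=\{\ell>0\}$, where
$\ell(\zeta):=\min(-\Re(\eta\zeta),-\Re\zeta)=-\log|x|_\infty$. The function $H$ is
harmonic near $\overline\S$, and $\ell\asymp\operatorname{dist}(\cdot,\partial\S)$ on
$\S$. Each level set $\{\ell=k\}$ is a union of two half-lines. Put
$N(k):=\int_{\{\ell=k\}}H\,|d\zeta|$. Then
\begin{equation}\label{e:shell}
\sigma\big(\{e^{-k-1}<|x|_\infty\leq e^{-k}\}\big)\asymp e^{-2k}\int_k^{k+1}N .
\end{equation}
So it is enough to show that $N(k)\to0$ as $k\to\infty$. By \eqref{e:shell}, $N$ is finite
almost everywhere. After a dilation of the coordinates we may assume that
$N(0)=\int_{\partial\S}H\,|d\zeta|<\infty$.

\smallskip\noindent{\bf Step 2. The Poisson formula.}
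Rotate $\zeta$ so that $\S=\{0<\arg\zeta<\pi/\gamma\}$. The sector is the intersection of
two half-planes with non-parallel boundaries, so $\gamma>1$. The representation of
non-negative harmonic functions on a half-plane, in the variable $\zeta^\gamma$, reads
$$H(\zeta)=c\Im\zeta^\gamma+\int_{\partial\S}\mathcal P(\zeta,w)H(w)\,|dw|,\qquad
\mathcal P(\zeta,w):=\frac\gamma\pi\,
\frac{|w|^{\gamma-1}\Im\zeta^\gamma}{|\zeta^\gamma-w^\gamma|^2},$$
with $c\geq0$. For $\zeta\in\S$ and $w\in\partial\S$ we have
$$\Im\zeta^\gamma\asymp\ell(\zeta)|\zeta|^{\gamma-1},\qquad
|\zeta^\gamma-w^\gamma|\gtrsim|\zeta-w|\,(|\zeta|+|w|)^{\gamma-1}.$$
For the second estimate, take $|w|=1$ by homogeneity. The quotient of the two sides is
then continuous and positive on $\overline\S\setminus\{w\}$, with positive limits at $w$
and at infinity.

By the first estimate, $\Im\zeta^\gamma$ is not integrable on $\{\ell=k\}$ for $k>0$.
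Hence $c=0$. On $\{\ell=k\}$ we have $|\zeta|\gtrsim k$ and $|\zeta-w|\gtrsim k$, so the
two estimates give
$$\mathcal P(\zeta,w)\lesssim\frac k{k^2+|\zeta-w|^2}
\Big(\frac{|w|}{|w|+k}\Big)^{\gamma-1}.$$
The integral in $\zeta$ of the first factor along any line is at most $\pi$. Therefore
$$N(k)\lesssim\int_{\partial\S}\Big(\frac{|w|}{|w|+k}\Big)^{\gamma-1}H(w)\,|dw| .$$
Since $\gamma>1$ and $N(0)<\infty$, this tends to $0$ by dominated convergence.
\end{proof}

\appendix

\section{Basic properties of directed currents}

The results below are known, see \cite[Prop.\,2.3]{DNS12}, \cite[Prop.\,2.6]{DS} and
\cite{FS05,DNS}. A quantitative form of the divergence of $T^x(r)$ is given in \cite{Ch}.
We include proofs so that the paper depends on none of these works. From the preceding
sections they use only Lemma~\ref{L:Jensen}.

\begin{lemma}\label{L:box}
Let $R$ be a difference of two harmonic currents. In a flow box,
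$R=\int h_\alpha[V_\alpha]\,d\mu(\alpha)$, where $\mu$ is a finite positive measure and
the $h_\alpha$ are real harmonic functions. They are non-negative if $R$ is positive, and
constant if $R$ is closed.
\end{lemma}

\begin{proof}
Identify $Y\cap U$ with $\D\times\Sigma$, with coordinates $(z,\alpha)$ and $z=x_1$. Put
$m:=R\wedge i\,dz\wedge d\overline z$. For a test function $F$ on $U$, differentiated
along the plaques, we have $\int\partial_z\partial_{\overline z}F\,dm=0$. If $R$ is
closed, we also have $\int\partial_zF\,dm=0$.

These identities remain true for $F=g(z)\psi(\alpha)$, with $g$ smooth, $\psi$ continuous,
and both compactly supported. For a foliation this is clear. For a lamination, take a
maximal $\epsilon$-separated subset $\{\beta_j\}$ of $\Sigma$ and a test function
$\chi\geq0$ on $\C$ equal to $1$ on $\kappa\D$. Put
$$\chi_j(x):=\chi\Big(\frac{x_2-f_{\beta_j}(x_1)}\epsilon\Big),\qquad
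\psi_\epsilon:=\frac{\sum_j\psi(\beta_j)\chi_j}{\sum_j\chi_j}\cdot$$
By \eqref{e:Lip}, the denominator is at least $1$ on $V_\alpha$, so $\psi_\epsilon$ is
smooth near $Y\cap U$. Only boundedly many $\chi_j$ are non-zero on $V_\alpha$, and they
have $|\beta_j-\alpha|\lesssim\epsilon$. By \eqref{e:Lip} and Cauchy's estimates, their
$C^2$ norms along $V_\alpha$ are uniformly bounded. Hence $\psi_\epsilon\to\psi(\alpha)$
in $C^2(V_\alpha)$, uniformly in $\alpha$. Apply the identities to $g\psi_\epsilon$ and
let $\epsilon\to0$.

Now disintegrate $m=\int m_\alpha\,d\mu(\alpha)$, where $\mu$ is the projection of $|m|$
to $\Sigma$. Letting $g$ run through a countable dense family, we see that almost every
$m_\alpha$ satisfies $\partial_z\partial_{\overline z}m_\alpha=0$, and
$\partial_zm_\alpha=0$ if $R$ is closed. Weyl's lemma concludes the proof.
\end{proof}

\begin{lemma}\label{L:Liouville}
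Let $g\geq0$ be a superharmonic function on a leaf $L$ with $\int_Lg\,\omega<\infty$. Then
$g$ is constant. If $g\neq0$, then $\overline L$ is a compact curve contained in
$L\cup E$.
\end{lemma}

\begin{proof}
Choose $\varphi\leq0$, smooth on $X\setminus E$ and equal to $\log|x|$ in a chart around
each point of $E$. Then $\ddc\varphi\geq-C\omega$. Let $\lambda$ be a smooth convex
non-decreasing function with $\lambda=0$ near $-\infty$ and $\lambda(0)=1$. The functions
$\chi_\epsilon:=\lambda(\epsilon\varphi)$ vanish near $E$, tend to $1$ on $X\setminus E$,
and satisfy $\ddc\chi_\epsilon\geq-C'\epsilon\,\omega$. Use a partition of unity
subordinate to flow boxes and integrate by parts on each plaque of $L$. The sums over
plaques converge absolutely because $\int_Lg\,\omega<\infty$, and we get
$$0\leq-\int_L\chi_\epsilon\,\ddc g=-\int_Lg\,\ddc\chi_\epsilon
\leq C'\epsilon\int_Lg\,\omega .$$
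By Fatou's lemma, $g$ is harmonic. The same applies to $\min(g,c)$ for every $c>0$, so $g$
is constant by the maximum principle.

If $g\neq0$, then $L$ has finite area and contains only finitely many plaques of each flow
box. So $L$ is an analytic subset of $X\setminus E$, and $\overline L$ is analytic by the
Remmert--Stein theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:basic}]
(1) By Lemma~\ref{L:box}, the restriction of a harmonic current to a leaf $L$ is $g[L]$,
where $g\geq0$ is harmonic and $\int_Lg\,\omega<\infty$. By Lemma~\ref{L:Liouville}, it is
either zero or a multiple of the compact curve $\overline L$. At most countably many
leaves have positive mass. Subtracting their contributions leaves a diffuse harmonic
current.

(2) Suppose that $L_x$ is covered by $\D$, and put
$g(y):=\sum_{\phi^x(\zeta)=y}\log(1/|\zeta|)$. Then
$\int_{L_x}g\,\omega=\lim_{r\to1}T^x(r)$. If this limit were finite, $g$ would be a
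superharmonic function with a pole at $x$, contradicting Lemma~\ref{L:Liouville}. So
$T^x(r)\to\infty$. The measure $\ddc\log^+(r/|\zeta|)$ has total variation $2$, hence
$\ddc\tau^x_r\to0$. Positivity, mass $1$ and being directed pass to weak limits.

If a leaf is not covered by $\D$, it contains the image of a non-constant holomorphic map
$f:\C\to X$. By Ahlfors' length--area lemma, there are $r_n\to\infty$ such that the length
of $f(\partial(r_n\D))$ divided by the area of $f(r_n\D)$ tends to $0$, both being counted
with multiplicity. Any cluster value of the normalized currents $f_*[r_n\D]$ is positive,
closed, directed and of mass $1$.

(3) By Lemma~\ref{L:box}, in a flow box $T_1-T_2=\int c_\alpha[V_\alpha]\,d\mu(\alpha)$
with constants $c_\alpha$. So $|T_1-T_2|=\int|c_\alpha|[V_\alpha]\,d\mu(\alpha)$ is closed
outside $E$. By Lemma~\ref{L:Jensen}, its mass within distance $r$ of $E$ is $O(r^2)$.
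Cutting off a test $1$-form at distance $r$ from $E$, by a function with gradient
$O(1/r)$, therefore produces an error $O(r)$. Hence $|T_1-T_2|$ is closed on $X$.
\end{proof}

\end{document}
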